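\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathabx,enumerate}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\hull}{hull}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\neb}{\mathcal N}
\newcommand{\dist}{\textup{\textsf{d}}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubsetneq}
\newcommand{\orth}{\mathrel{\bot}}
\newcommand{\transverse}{\pitchfork}

\begin{document}

\title{Shadows of quasiflats in hierarchically hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
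\maketitle

\begin{abstract}
Behrstock, Hagen, and Sisto proved that a top-dimensional quasiflat in an asymphoric hierarchically hyperbolic space is at finite Hausdorff distance from a finite union of standard orthants. We give a short, elementary proof of this theorem, which also bounds the number of orthants. It uses no asymptotic cones, no cubulation of hulls, and no earlier theorem about quasiflats.

The main step is to show that any ball in the quasiflat is covered by boundedly many coarse intervals, whose initial point can be prescribed arbitrarily and whose terminal points do not depend on the initial one. This is deduced from the Mayer--Vietoris sequence in a finite cube complex.
\end{abstract}

\tableofcontents

\section*{Introduction}

In a hyperbolic space, every quasigeodesic fellow-travels a geodesic. The higher-rank counterpart of this fact is that a quasiflat of the largest possible dimension stays close to finitely many standard pieces. Theorems of this kind were proved for symmetric spaces by Kleiner--Leeb and Eskin--Farb \cite{KL97,EF97}, for CAT(0) $2$--complexes by Bestvina--Kleiner--Sageev \cite{BKS16}, and for CAT(0) cube complexes by Huang \cite{Hua17}. Behrstock--Hagen--Sisto \cite{BHS21} proved one for hierarchically hyperbolic spaces (HHSs), thereby settling a conjecture of Farb on mapping class groups and a question of Brock on the Weil--Petersson metric. The purpose of this paper is to give a direct proof of their theorem.

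Definitions are in Section~\ref{sec:background}. Informally, the following notions are involved.
\begin{itemize}
\item An HHS $(\X,\mathfrak S)$ projects to hyperbolic spaces $\CC U$, indexed by \emph{domains} $U\in\mathfrak S$. The projections to \emph{orthogonal} domains vary independently.
\item The \emph{rank} $\nu$ is the largest number of pairwise orthogonal domains with unbounded projections. The HHS is \emph{asymphoric} if, among any $\nu+1$ pairwise orthogonal domains, one is uniformly bounded. Hierarchically hyperbolic groups are asymphoric.
\item A \emph{standard orthant} is a product of $\nu$ hierarchy rays, running in pairwise orthogonal domains.
\end{itemize}

\subsection*{Quasiflats}
The following is the main theorem of \cite{BHS21}, together with the bound on the number of orthants obtained in Section~4 of that paper.

\begin{thmi}[Quasiflats theorem]\label{thm:main}
Let $(\X,\mathfrak S)$ be an asymphoric HHS of rank $\nu$, for instance a hierarchically hyperbolic group of rank $\nu$. For each $K$ there is $N$ such that the image of any $(K,K)$--quasi-isometric embedding $f\colon\R^\nu\to\X$ is at finite Hausdorff distance from a union of at most $N$ standard orthants.
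\end{thmi}

The original proof has three substantial ingredients: Bowditch's cubulation of flats in asymptotic cones \cite{Bow18}, the approximation of hulls in an HHS by CAT(0) cube complexes, and Huang's theorem, applied in an ultralimit of these complexes. Bowditch \cite{Bow19} later extended the result to coarse median spaces, again using the median geometry of asymptotic cones. Geometric measure theory gives another approach to quasiflats \cite{KL20}, and Huang--Kleiner--Stadler \cite{HKS} used it to generalize the cubical theorem to Morse quasiflats.

We do not address these generalizations, but our proof of Theorem~\ref{thm:main} needs none of the above tools. It uses the foundational properties of HHSs from \cite{BHS19}, basic facts about finite cube complexes, the Mayer--Vietoris sequence, and Borsuk's theorem on odd maps. No result of \cite{BHS21} is assumed.

\subsection*{Shadows}
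Write $x\in[o,a]_L$ if, in every $\CC U$, the triangle inequality for the projections of $o,x,a$ is an equality up to error $L$. If a light is placed at $o$, this says that $a$ is in the shadow of $x$. The proof is built around the following statement.

\begin{thmi}[Shadow theorem]\label{thm:shadow}
Let $(\X,\mathfrak S)$ be an asymphoric HHS of rank $\nu$. For each $K$ there are a constant $L$ and a finite set $Z\subset\Z^\nu$ with the following property. Let $f\colon\R^\nu\to\X$ be a $(K,K)$--quasi-isometric embedding, let $u\in\R^\nu$, and let $m\geq\max\{1,|u|\}$. Then for every $o\in\X$ there is $z\in Z$ with
\[f(u)\in[o,f(mz)]_L.\]
\end{thmi}

This can be viewed as a finite, coarse form of the geodesic extension property for supports of top-dimensional cycles, which is used in \cite{BKS16,Hua17}. As there and in \cite{KL97}, the underlying reason is that a cycle has at most one filling in a contractible space of the dimension of that filling. What we gain from the present formulation is that $Z$ is finite while $o$ is arbitrary. Moving $o$ off the quasiflat yields a pigeonhole argument which takes the place of Huang's theorem.

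\subsection*{Sketch of the proof}
To prove Theorem~\ref{thm:shadow}, we consider the distance from a point of the quasiflat to the union of the intervals from $o$ to the points $f(mz)$. If this distance is a large number $r$, then it exceeds $2r$ somewhere within $O(r)$. Otherwise a sphere of radius comparable to $r$ could be filled in two different ways in a $\nu$--dimensional cube complex. This step involves boundedly many points, so the definition of a coarse median space supplies the complex. Repeated doubling then contradicts the density of $mZ$.

Applying Theorem~\ref{thm:shadow} with $o=f(0)$ covers the quasiflat by boundedly many increasing unions of intervals. Such a union is a product of rays unless it contains larger and larger squares, strung out along one of its directions. A light placed at a side corner of such a square casts a shadow on one of the points $f(mz)$, and distant squares need different points. So there are not many squares, and the quasiflat is near finitely many orthants. Invariance of domain gives the reverse inclusion.

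\subsection*{Outline}
Section~\ref{sec:background} collects the facts we cite and bounds the dimension of the approximating complexes. Theorem~\ref{thm:shadow} is proved in Section~\ref{sec:shadows}. The orthants are constructed in Section~\ref{sec:orthants}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Background}\label{sec:background}

\subsection{Hierarchically hyperbolic spaces}
We follow \cite[Definition 1.1]{BHS19}. Two distinct domains are either nested ($\propnest$), orthogonal ($\orth$), or transverse ($\transverse$), and these cases are exclusive. If $V\nest U$ and $U\orth W$, then $V\orth W$. There is a unique $\nest$--maximal domain, and $\nest$--chains have bounded length.

By choosing points in bounded sets, we treat each projection $\pi_U\colon\X\to\CC U$ as a function, and $\rho^V_U$ (defined when $V\propnest U$ or $V\transverse U$) as a point of $\CC U$. We omit $\pi_U$ when writing distances $\dist_U$ in $\CC U$, and we write $[x,y]^U$ for any geodesic from $\pi_U(x)$ to $\pi_U(y)$.

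\begin{defn}[Interval, hierarchy path]
For $x,y\in\X$ and $L\geq0$, let
\[[x,y]_L=\{z\in\X:\dist_U(x,z)+\dist_U(z,y)\leq\dist_U(x,y)+L\text{ for all }U\in\mathfrak S\}.\]
A \emph{$D$--hierarchy path} is a $(D,D)$--quasigeodesic $\gamma$ such that $\gamma(t)\in[\gamma(s),\gamma(s')]_D$ whenever $s\leq t\leq s'$. It is a \emph{ray} if its domain is $[0,\infty)$.
\end{defn}

By the Morse lemma this is equivalent, up to changing $D$, to the usual requirement that each $\pi_U\circ\gamma$ be an unparameterized quasigeodesic. The triangle inequality gives two facts which we use repeatedly. If $x\in[o,y]_L$, then
\begin{gather}
y\in[o,z]_{L'}\ \Longrightarrow\ x\in[o,z]_{L+L'},\label{eq:trans}\\
\dist_U(o,p)\geq\dist_U(o,x)-L\quad\text{for all }U\text{ and all }p\in[x,y]^U.\label{eq:beyond}
\end{gather}

The next proposition lists what we need from \cite{BHS19}. Items (1)--(5) are axioms or immediate consequences of them. Items (6), (7), and (8) are Lemma~2.5, Theorem~4.4, and Theorem~7.3 of that paper; the last is due to Bowditch.

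\begin{prop}[Basic properties; \cite{BHS19}]\label{prop:hhs}
There is $E\geq1$ for which the following hold.
\begin{enumerate}
\item \textup{(Projections.)} Each $\CC U$ is a geodesic space with $E$--slim triangles, and $\dist_U(x,y)\leq E\dist(x,y)+E$.
\item \textup{(Uniqueness.)} The distance $\dist(x,y)$ is bounded in terms of $\sup_U\dist_U(x,y)$.
\item \textup{(Consistency.)} If $V\transverse U$, then $\min\{\dist_U(x,\rho^V_U),\dist_V(x,\rho^U_V)\}\leq E$.
\item \textup{(Bounded geodesic image.)} If $V\propnest U$ and $\dist_V(x,y)>E$, then $\rho^V_U$ is within $E$ of $[x,y]^U$.
\item \textup{(Partial realization.)} If $V,W\propnest U$ are orthogonal, then $\dist_U(\rho^V_U,\rho^W_U)\leq2E$, and for all $x,y$ there is $z\in\X$ with $\dist_V(z,x)\leq E$ and $\dist_W(z,y)\leq E$.
\item \textup{(Passing up.)} For each $C$ there is $n$ as follows. If $V_1,\dots,V_n\propnest W$ are distinct and $\dist_{V_i}(x,y)\geq E$ for all $i$, then there are $i$ and $W'$ with $V_i\propnest W'\nest W$ and $\dist_{W'}(x,y)\geq C$.
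\item \textup{(Hierarchy paths.)} Any two points are joined by an $E$--hierarchy path.
\item \textup{(Coarse medians.)} There is a map $\mu\colon\X^3\to\X$, which is $(E,E)$--coarsely Lipschitz in each variable, with
\[\mu(x,y,z)\in[x,y]_E\cap[y,z]_E\cap[x,z]_E.\]
If two arguments coincide, the value is $E$--close to them. For each $p$ there is $h$ such that every set of at most $p$ points of $\X$ has an $h$--model.
\end{enumerate}
\end{prop}

Here an \emph{$h$--model} of a finite set $A\subset\X$ consists of a finite CAT(0) cube complex $\Delta$, a vertex $\hat a$ for each $a\in A$, and a map $\lambda\colon\Delta^{(0)}\to\X$ such that
\[\dist(\lambda\hat a,a)\leq h\qquad\text{and}\qquad\dist\big(\lambda\mu(x,y,z),\mu(\lambda x,\lambda y,\lambda z)\big)\leq h\]
for all $a\in A$ and all vertices $x,y,z$. (We also write $\mu$ for the median of $\Delta$.) This is the defining property of a coarse median space \cite{Bow13}. It says nothing about the metric on $\Delta$, or about the image of $\lambda$ being convex.

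By (1), moving $x$, $y$, or $z$ a bounded distance preserves the relation $z\in[x,y]_L$, at the cost of a bounded increase in $L$.

\begin{defn}[Rank, asymphoric]
The \emph{rank} $\nu$ is the maximal size of a pairwise orthogonal set of domains $U$ with $\pi_U(\X)$ unbounded. The HHS is \emph{asymphoric} if, after enlarging $E$, any $\nu+1$ pairwise orthogonal domains include one for which $\CC U$ has diameter at most $E$.
\end{defn}

From now on $(\X,\mathfrak S)$ is asymphoric of rank $\nu\geq1$, the case $\nu=0$ being trivial. We give $\R^\nu$ the supremum norm, so its balls are cubes. Constants implicit in $O(\cdot)$ depend only on $(\X,\mathfrak S)$ unless we say otherwise.

\subsection{Standard orthants}
We recall the product regions of \cite[Section 5]{BHS19}. For each domain $U$ there is an HHS $F_U$ whose domains are the $V\nest U$, with the same hyperbolic spaces and with constants independent of $U$. We enlarge $E$ so that Proposition~\ref{prop:hhs} holds in every $F_U$. Each $x\in\X$ determines a point $x^U\in F_U$ having the same projection as $x$ to each $V\nest U$.

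If $U_1,\dots,U_k$ are pairwise orthogonal, there is a \emph{standard embedding} $\Phi\colon F_{U_1}\times\dots\times F_{U_k}\to\X$. It is a quasi-isometric embedding. If $V\nest U_i$, then $\pi_V\Phi(y_1,\dots,y_k)$ is $E$--close to $\pi_V(y_i)$. For every other $V$, the image of $\pi_V\circ\Phi$ has diameter at most $E$.

\begin{defn}[Standard orthant]
Let $\gamma_i$ be a $D$--hierarchy ray in $F_{U_i}$ with unbounded projection to $\CC U_i$, for $1\leq i\leq k$. The image of the quasi-isometric embedding
\[q\colon[0,\infty)^k\to\X,\qquad q(t)=\Phi(\gamma_1(t_1),\dots,\gamma_k(t_k)),\]
is a \emph{standard $k$--orthant}. A standard $0$--orthant is a point. A \emph{standard orthant} is a standard $\nu$--orthant for which $D$ is a sufficiently large constant, fixed in terms of $(\X,\mathfrak S)$ alone.
\end{defn}

\subsection{Models of dimension at most the rank}
We use the following standard facts about a finite CAT(0) cube complex $\Delta$; see \cite{Sag95,Che00,Bow13}. Vertex sets of such complexes are the same thing as finite median algebras, and a median algebra generated by $p$ elements has at most $2^{2^p}$ elements. Pairwise crossing hyperplanes are dual to a common cube. For a set $S$ of vertices, $\hull(S)$ is the subcomplex spanned by the vertices that no hyperplane separates from $S$. It is convex in the CAT(0) metric, and $w\in\hull\{x,y\}$ if and only if $\mu(x,y,w)=w$. Each vertex $x$ has a \emph{gate} $x'\in\hull(S)$: any hyperplane separating $x$ from $x'$ separates $x$ from $S$. In particular $x'\in\hull\{x,y\}$ for all vertices $y$ of $\hull(S)$.

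The first lemma is a familiar test for orthogonality; compare the proof of the bridge lemma in \cite{BHS21}. It holds in any HHS, and we will also use it in $F_U$.

\begin{lem}[Four points]\label{lem:four}
Let $x_{00},x_{01},x_{10},x_{11}\in\X$. Suppose that $[x_{00},x_{01}]^V$ and $[x_{10},x_{11}]^V$ are more than $10E$ apart, and that so are $[x_{00},x_{10}]^W$ and $[x_{01},x_{11}]^W$. Then $V\orth W$.
\end{lem}

\begin{proof}
If $V=W$, the four geodesics form a quadrilateral in which both pairs of opposite sides are more than $10E$ apart. This is impossible, because quadrilaterals are $2E$--slim. So if the conclusion fails, we may assume by symmetry that $W\transverse V$ or $W\propnest V$. For some $i$, the point $\rho^W_V$ is more than $E$ from $[x_{i0},x_{i1}]^V$. Consistency or bounded geodesic image then gives $\dist_W(x_{i0},x_{i1})\leq2E$, contrary to the hypothesis on $W$.
\end{proof}

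The next lemma says that $\X$ has coarse median rank at most $\nu$. In \cite{BHS21} this is derived from the cubulation of hulls. We instead use the principle that rank is detected by large coarse cubes, for which see \cite[Theorem 4.11]{NWZ19}.

\begin{lem}[Low-dimensional models]\label{lem:model}
For each $p$ there is $h$ such that every set of at most $p$ points of $\X$ has an $h$--model of dimension at most $\nu$.
\end{lem}

\begin{proof}
Start with an $h_0$--model $(\Delta_0,\lambda)$, where $h_0=h_0(p)$. Passing to the median algebra generated by the points $\hat a$, we may assume that $\Delta_0$ has at most $2^{2^p}$ vertices. Define the \emph{length} of an edge $xy$ to be $\dist(\lambda x,\lambda y)$. Call a hyperplane \emph{long} if all its dual edges have length more than $T$, where $T=T(p)$ will be large.

\textbf{At most $\nu$ long hyperplanes pairwise cross:} Otherwise there is a $(\nu+1)$--cube whose edges all have length more than $T$. Let $x$ be a corner, with neighbors $x_0,\dots,x_\nu$ in the cube, and let $x_{ij}$ be the fourth vertex of the square spanned by $x,x_i,x_j$. Identify these vertices with their images under $\lambda$. By uniqueness, taking $T$ large gives domains $V_i$ with $\dist_{V_i}(x,x_i)$ as large as we wish compared to $h_0$ and $E$.

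Each vertex of a square is the median of itself and its two neighbors. So in $\CC V_i$ the broken geodesic through $x_j,x,x_i,x_{ij}$ has Gromov product $O(h_0+1)$ at each of its two corners. Its middle segment is long, so by hyperbolicity $[x_j,x]^{V_i}$ and $[x_i,x_{ij}]^{V_i}$ are more than $10E$ apart. The same holds with $i$ and $j$ exchanged, so $V_i\orth V_j$ by Lemma~\ref{lem:four}. This contradicts asymphoricity.

\textbf{Collapsing the others:} If $xy$ and $x'y'$ are dual to the same hyperplane, with $x,x'$ on the same side, then $x'=\mu(x',y',x)$ and $y'=\mu(x',y',y)$. Hence every edge dual to a hyperplane that is not long has length $O(T+h_0+1)$. Collapse all such edges. The result is a CAT(0) cube complex $\Delta$, whose hyperplanes are the long ones and cross as before, so $\dim\Delta\leq\nu$. The quotient map on vertices preserves medians, and the $\lambda$--image of each fiber has diameter bounded in terms of $p$. So $\Delta$, with the composition of $\lambda$ and any section of the quotient map, is the required model.
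\end{proof}

\begin{lem}[Small hulls]\label{lem:hull}
Let $(\Delta,\lambda)$ be an $h$--model, and let $S$ be a set of at most $2\nu+2$ vertices with $\lambda(S)$ in the ball of radius $s$ about $x\in\X$. Then $\dist(\lambda w,x)=O(s+h+1)$ for every vertex $w$ of $\hull(S)$.
\end{lem}

\begin{proof}
Induct on $|S|$. Write $S=S'\sqcup\{b\}$, and let $w'$ be the gate of $w$ in $\hull(S')$. No hyperplane separates $w$ from both $w'$ and $b$, so $w=\mu(w',b,w)$. Thus $\lambda w$ is $h$--close to $\mu(\lambda w',\lambda b,\lambda w)$, which is within $O(\dist(\lambda w',\lambda b)+1)$ of $\lambda b$. Now apply the inductive hypothesis to $w'$.
\end{proof}

\section{Quasiflats and shadows}\label{sec:shadows}

Fix a $(K,K)$--quasi-isometric embedding $f\colon\R^\nu\to\X$. In this section, implicit constants may also depend on $K$. Given $o\in\X$ and a nonempty finite set $A\subset\X$, put
\[\delta(x)=\min_{a\in A}\dist(x,\mu(o,a,x)).\]
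This measures how far $x$ is from the intervals joining $o$ to $A$. The function $\delta$ is coarsely Lipschitz, with constants depending only on $E$, and $\delta\leq E$ on $A$.

\subsection{Doubling the distance}
The following lemma contains the topology in Theorem~\ref{thm:shadow}. Comparing distances at successive scales is a standard way to prove Morse lemmas, and a related comparison is made in \cite[Section 3]{BHS21} using asymptotic cones.

\begin{lem}[Doubling]\label{lem:doubling}
There are $\Lambda$ and $R$, depending only on $(\X,\mathfrak S)$ and $K$, such that if $r=\delta(f(u))\geq R$, then $\delta(f(u'))>2r$ for some $u'$ with $|u'-u|\leq\Lambda r$.
\end{lem}

\begin{proof}
We may take $u=0$. Suppose that $\delta\circ f\leq2r$ on the cube $B=[-\Lambda r,\Lambda r]^\nu$. We will choose $\Lambda\geq1$ large and $\eta\leq1$ small; the implicit constants below depend on neither.

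\textbf{The model:} Triangulate $B$ with simplices of diameter at most $\eta r$, and with a number of vertices depending only on $\nu,\Lambda,\eta$. For each vertex $v$, choose $a_v\in A$ attaining the minimum in $\delta(f(v))$. By Lemma~\ref{lem:model}, the set consisting of $o$ and all the points $f(v),a_v$ has an $h$--model $(\Delta,\lambda)$ with $\dim\Delta\leq\nu$, where $h$ does not depend on $r$. Set $R=(h+1)/\eta$, so that $h+1\leq\eta r$.

Let $x_v=\widehat{f(v)}$ and $y_v=\mu(\hat o,\hat a_v,x_v)$. Then $\dist(\lambda y_v,f(v))=O(r)$. For each simplex $\sigma$, define
\[P_\sigma=\hull\{x_v:v\in\sigma\},\qquad C_\sigma=\hull\{x_v,y_v:v\in\sigma\},\]
where $v$ ranges over the vertices of $\sigma$. By Lemma~\ref{lem:hull}, for any such $v$ and any vertex $w$ of $\Delta$,
\begin{align}
w\in P_\sigma\ &\Longrightarrow\ \dist(\lambda w,f(v))=O(\eta r),\label{eq:P}\\
w\in C_\sigma\ &\Longrightarrow\ \dist(\lambda w,f(v))=O(r).\label{eq:C}
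\end{align}
Consider the subcomplexes
\[P=\bigcup_{\sigma\subset B}P_\sigma,\qquad Y=\bigcup_v\hull\{\hat o,\hat a_v\},\qquad C=Y\cup\bigcup_{\sigma\subset\partial B}C_\sigma.\]

\textbf{Two fillings of one sphere:} Each $P_\sigma$ is contractible, so by induction over skeleta there is a continuous map $\alpha\colon B\to P$ with $\alpha(\sigma)\subset P_\sigma$ for all $\sigma$. Its restriction to $\partial B$ has image in $P\cap C$ and is null-homotopic in $P$.

We claim that it is also null-homotopic in $C$. The complex $C_\sigma\cap Y$ is nonempty, since it contains the $y_v$ with $v\in\sigma$. It is the union of the convex subcomplexes $C_\sigma\cap\hull\{\hat o,\hat a_v\}$, and each of these that is nonempty contains the gate of $\hat o$ in $C_\sigma$. So $C_\sigma\cap Y$ is star-shaped, hence contractible. There is therefore a continuous map $\beta\colon\partial B\to Y$ with $\beta(\sigma)\subset C_\sigma\cap Y$ for all $\sigma\subset\partial B$. The geodesic homotopy from $\alpha|_{\partial B}$ to $\beta$ keeps $\sigma$ in $C_\sigma$, and $Y$ is star-shaped about $\hat o$. This proves the claim.

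Since $\Delta$ is contractible of dimension at most $\nu$, it has no nonzero cellular $\nu$--cycles, and so $H_\nu(P\cup C)=0$. By Mayer--Vietoris, the map
\[\widetilde H_{\nu-1}(P\cap C)\to\widetilde H_{\nu-1}(P)\oplus\widetilde H_{\nu-1}(C)\]
is injective. Hence $\alpha|_{\partial B}$ is null-homologous in $P\cap C$.

\textbf{A vertex of $C$ near the center:} Define $g\colon P\to\R^\nu$ as follows. For a vertex $w$, choose $\sigma$ with $w\in P_\sigma$ and let $g(w)$ be a vertex of $\sigma$. Then extend multi-affinely over cubes. By \eqref{eq:P}, and since $f$ is a quasi-isometric embedding, $g(P_\sigma)$ lies in the $O(\eta r)$--neighborhood of $\sigma$ for \emph{every} simplex $\sigma$. So $g\circ\alpha$ moves points by $O(\eta r)$. For small $\eta$, its restriction to $\partial B$ is thus homotopic to the inclusion in $\R^\nu-\{0\}$, and is not null-homologous there.

It follows that $g$ vanishes at some point of $P\cap C$. Let $w$ be a vertex of the smallest cube containing this point. That cube lies in $C$ and in some $P_\sigma$. Since $0\in g(P_\sigma)$, the simplex $\sigma$ is within $O(\eta r)$ of $0$, and \eqref{eq:P} gives
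\[\dist(\lambda w,f(0))=O(\eta r).\]

\textbf{Conclusion:} If $w\in C_\tau$ for a simplex $\tau\subset\partial B$, then \eqref{eq:C} gives $\dist(f(0),f(v))=O(r)$ for a vertex $v$ with $|v|=\Lambda r$. This is false if $\Lambda$ is large. Otherwise $w\in Y$, so $w=\mu(\hat o,\hat a_v,w)$ for some $v$. Then $\delta(\lambda w)=O(h+1)$, so $r=\delta(f(0))=O(\eta r)$. This is false if $\eta$ is small.
\end{proof}

\subsection{The shadow theorem}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Let $Z=\{-n,\dots,n\}^\nu$, with $n$ to be chosen, and define $\delta$ using $o$ and $A=f(mZ)$. Every point of $B=[-mn,mn]^\nu$ is within $m$ of $mZ$. Hence $\delta\circ f\leq cm$ on $B$, where $c$ depends only on $E$ and $K$. Choose $n\geq1+2\Lambda c$.

Suppose that $\delta(f(u))\geq R$. Lemma~\ref{lem:doubling} gives points $u=u_0,u_1,\dots$ such that the numbers $r_i=\delta(f(u_i))$ satisfy $r_{i+1}>2r_i$ and $|u_{i+1}-u_i|\leq\Lambda r_i$. We have $u_0\in B$, and if $u_i\in B$, then
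\[|u_{i+1}|\leq m+\Lambda(r_0+\dots+r_i)\leq m+2\Lambda r_i\leq m(1+2\Lambda c)\leq mn.\]
So all the $u_i$ lie in $B$, which is absurd because $r_i\to\infty$.

Thus, for some $z\in Z$, the point $f(u)$ is within $R$ of $\mu(o,f(mz),f(u))$, which belongs to $[o,f(mz)]_E$. The theorem follows with $L=2ER+3E$.
\end{proof}

\section{Intervals and orthants}\label{sec:orthants}

Let $L$ and $Z$ be as in Theorem~\ref{thm:shadow}, and put $N=|Z|$, $\F=f(\R^\nu)$, and $o=f(0)$. A sequence $\mathbf a=(a_m)$ in $\F$ is \emph{increasing} if there is $L_0$ with $a_m\in[o,a_{m'}]_{L_0}$ for all $m\leq m'$. For such a sequence, let
\[I_s(\mathbf a)=\bigcup_m[o,a_m]_s.\]
We first cover $\F$ by sets of this form, and then show that each of them is coarsely an orthant.

\subsection{Covering the quasiflat}

\begin{prop}[Boundedly many directions]\label{prop:cover}
For some $s$, the quasiflat $\F$ is covered by the sets $I_s(\mathbf a)$ associated to at most $N$ increasing sequences.
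\end{prop}

\begin{proof}
It suffices to cover the countable set $\F_0=f(\Z^\nu)$, which is coarsely dense in $\F$. Given an infinite set $J\subset\N$, say that $x$ is \emph{$s$--below} $z\in Z$ if $x\in[o,f(mz)]_s$ for all large $m\in J$. By Theorem~\ref{thm:shadow} and a diagonal argument, we can choose $J$ so that each $x\in\F_0$ is $L$--below some $\zeta(x)\in Z$. Shrinking $J$, we may assume that for each $z\in Z$ the element $\psi(z)=\zeta(f(mz))$ does not depend on $m\in J$.

By \eqref{eq:trans}, a point that is $s$--below $z$ is $(s+L)$--below $\psi(z)$. Every orbit of $\psi\colon Z\to Z$ reaches a periodic point in fewer than $N$ steps, so every point of $\F_0$ is $NL$--below a periodic point. Moreover, if $z$ is periodic and $m\in J$, then going once around the cycle shows that $f(mz)$ is $NL$--below $z$. So, after replacing $J$ by a sparse enough subset, the sequences $(f(mz))_{m\in J}$ with $z$ periodic are increasing, and they have the required property.
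\end{proof}

The rest of the section is devoted to the following.

\begin{prop}[Increasing sequences span orthants]\label{prop:orthant}
For each increasing sequence $\mathbf a$ in $\F$ there is a standard $k$--orthant $Q=q([0,\infty)^k)$, with $0\leq k\leq\nu$, such that:
\begin{enumerate}
\item each $I_s(\mathbf a)$ lies in a bounded neighborhood of $Q$;
\item for some $s$, we have $Q\subset I_s(\mathbf a)$, and $q(t)\in[o,q(t')]_s$ whenever $t_i\leq t_i'$ for all $i$.
\end{enumerate}
If $k=\nu$, then $Q$ is a standard orthant.
\end{prop}

\subsection{The domains of an increasing sequence}
Fix $\mathbf a$, with its constant $L_0$. Let
\[\ell(V)=\sup_m\dist_V(o,a_m),\qquad\mathcal U=\{U\in\mathfrak S:\ell(U)=\infty\}.\]
By \eqref{eq:beyond}, if $\ell(V)>s+L_0$, then $\dist_V(o,a_m)>s$ for all large $m$. Call a domain \emph{outer} if it is not nested in any element of $\mathcal U$. The next lemma is of a standard type; compare \cite[Lemma 3.3]{DHS17}.

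\begin{lem}[Unbounded domains]\label{lem:domains}
The following hold.
\begin{enumerate}
\item If $U\in\mathcal U$ and $r\geq0$, then $\ell$ is bounded on the set of $V\propnest U$ with $\dist_U(o,\rho^V_U)\leq r$.
\item The elements of $\mathcal U$ are pairwise orthogonal, so $|\mathcal U|\leq\nu$.
\item The function $\ell$ is bounded on the set of outer domains.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose $m$ with $\dist_U(o,a_m)>r+E+L_0$. By \eqref{eq:beyond} and bounded geodesic image, each $V$ in question has $\dist_V(a_m,a_{m'})\leq E$ for all $m'\geq m$. So $\ell(V)\leq E\dist(o,a_m)+2E+L_0$.

For (2), let $U\in\mathcal U$. If $V\propnest U$, then $\ell(V)<\infty$ by (1). If $V\transverse U$, then consistency gives $\dist_V(a_m,\rho^U_V)\leq E$ for large $m$, so again $\ell(V)<\infty$.

For (3), let $\mathcal R=\{V:\ell(V)>E+L_0\}$. Since $\ell$ is finite on each outer domain, it suffices to show that only finitely many elements of $\mathcal R$ are outer. If not, choose a $\nest$--minimal $W$ in which infinitely many of them are nested. Then $W\notin\mathcal U$. By minimality of $W$, the set $\{V\in\mathcal R:V\propnest W\}$ has infinitely many maximal elements. Fix $C>\max\{\ell(W),E+L_0\}$, and apply passing up to sufficiently many of these maximal elements and to $o,a_m$ with $m$ large. We get a maximal element $V$ and a domain $W'$ with $V\propnest W'\nest W$ and $\ell(W')\geq C$. Then $W'\neq W$ and $W'\in\mathcal R$, contradicting the maximality of $V$.
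\end{proof}

In the next lemma we apply Theorem~\ref{thm:shadow} again, this time with the light away from $o$.

\begin{lem}[No large squares]\label{lem:squares}
For each $U\in\mathcal U$ there is $M$ such that $\min\{\ell(V),\ell(W)\}\leq M$ whenever $V,W\nest U$ are orthogonal. If $|\mathcal U|=\nu$, one can take $M=E$.
\end{lem}

\begin{proof}
The last statement is asymphoricity, applied to $V$, $W$, and the elements of $\mathcal U-\{U\}$.

Suppose there is no such $M$. Put $T=L+3E$ and $c=2KE+E$. By Lemma~\ref{lem:domains}(1), we can find orthogonal pairs $V_j,W_j\propnest U$, for $0\leq j\leq N$, and a term $a$ of $\mathbf a$, such that:
\begin{itemize}
\item $\dist_{V_j}(o,a)$ and $\dist_{W_j}(o,a)$ exceed $2T+c$ for all $j$;
\item any two of the numbers $\dist_U(o,\rho^{V_j}_U)$ differ by more than $10E$.
\end{itemize}

Fix $j$. Walk from $o$ to $a$ in $\F$ with steps of size at most $2K$; each step moves every projection by at most $c$. Let $x$ be the first point whose distance from $o$ exceeds $T$ in one of $V_j,W_j$. Call that domain $V$, and the other one $W$. Then
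\[\dist_V(o,x)>T\qquad\text{and}\qquad\dist_W(a,x)>T.\]
By partial realization there is $o'\in\X$ with $\dist_V(o',o)\leq E$ and $\dist_W(o',a)\leq E$. For any large $m$, Theorem~\ref{thm:shadow} gives $b_j\in f(mZ)$ with $x\in[o',b_j]_L$. By \eqref{eq:beyond},
\[\dist_V(o,b_j)>T-L-2E=E,\qquad\text{and likewise}\qquad\dist_W(a,b_j)>E.\]
Also $\dist_V(o,a)>E$. By bounded geodesic image, $\rho^V_U$ is $E$--close to $[o,a]^U$ and $[o,b_j]^U$, while $\rho^W_U$ is $E$--close to $[a,b_j]^U$. As $\dist_U(\rho^V_U,\rho^W_U)\leq2E$, the point $\rho^{V_j}_U$ is within $3E$ of all three sides of this triangle. The triangle inequality now gives
\[-3E\leq\dist_U(o,\rho^{V_j}_U)-\tfrac12\big(\dist_U(o,a)+\dist_U(o,b_j)-\dist_U(a,b_j)\big)\leq6E.\]

We can use the same $m$ for all $j$. Since $|Z|=N$, two of the points $b_0,\dots,b_N$ coincide, which contradicts the second bullet.
\end{proof}

\subsection{Hierarchy rays}
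In this subsection we fix $U\in\mathcal U$, with $M$ as in Lemma~\ref{lem:squares}, and work in the HHS $F_U$. We write $o$ and $a_m$ for $o^U$ and $a_m^U$. Choose $E$--hierarchy paths $\gamma_m$ from $\gamma_m(0)=o$ to $a_m$. The following is a counterpart of the lemma on ``straight'' hierarchy paths in \cite[Section 4]{BHS21}.

\begin{lem}[Intervals are coarsely linear]\label{lem:linear}
For each $s\geq E$ there is $s'$, depending only on $s$, $M$, and $(\X,\mathfrak S)$, such that for all $m$ and all $y,z\in[o,a_m]_s$:
\begin{enumerate}
\item $y\in[o,z]_{s'}$ or $z\in[o,y]_{s'}$;
\item $y$ is within $s'$ of $\gamma_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=M+s+10E$. Suppose there are $V,W\nest U$ with
\[\dist_V(o,y)>\dist_V(o,z)+T\qquad\text{and}\qquad\dist_W(o,z)>\dist_W(o,y)+T.\]
By \eqref{eq:beyond}, the geodesics $[o,z]^V$ and $[y,a_m]^V$ are more than $10E$ apart, as are $[o,y]^W$ and $[z,a_m]^W$, and $\ell(V),\ell(W)>M$. Lemma~\ref{lem:four} gives $V\orth W$, contrary to the choice of $M$.

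So we may assume that $\dist_V(o,y)\leq\dist_V(o,z)+T$ for all $V\nest U$. Both $y$ and $z$ project within $O(s)$ of $[o,a_m]^V$, so
\[\dist_V(y,z)\leq|\dist_V(o,y)-\dist_V(o,z)|+O(s).\]
Thus $y\in[o,z]_{s_1}$, where $s\leq s_1=2T+O(s)$. This proves (1).

For (2), take points $o=z_0,\dots,z_n=a_m$ along $\gamma_m$, with consecutive ones at distance at most $2E$. Let $i<n$ be the last index with $z_i\in[o,y]_{s_1}$. Then $y\in[o,z_{i+1}]_{s_1}$, by (1) if $i+1<n$ and by hypothesis otherwise. For each $V\nest U$,
\[\dist_V(z_i,y)\leq\dist_V(o,y)-\dist_V(o,z_i)+s_1\leq\dist_V(z_i,z_{i+1})+2s_1.\]
Uniqueness now bounds $\dist(z_i,y)$.
\end{proof}

Since $F_U$ need not be proper, we must check that the paths $\gamma_m$ subconverge.

\begin{lem}[The limiting ray]\label{lem:ray}
There is a $D$--hierarchy ray $\gamma$ in $F_U$ starting at $o$, with $D$ depending only on $M$ and $(\X,\mathfrak S)$, such that:
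\begin{enumerate}
\item for each $s$, the set $\bigcup_m[o,a_m]_s$ lies in a bounded neighborhood of $\gamma$; in particular $\pi_U(\gamma)$ is unbounded;
\item for some $s$, each point of $\gamma$ lies in $[o,a_m]_s$ for all large $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s_1$ be the constant given by Lemma~\ref{lem:linear} for $s=E$, and let $s_2$ be the one for $s=s_1+E$. Fix $t\in\N$. For large $n$ and $m\geq n$, consider the points $y=\gamma_m(t)$ and $w=\mu(o,a_n,a_m)$ of $[o,a_m]_E$. From $w\in[a_n,a_m]_E$ and $a_n\in[o,a_m]_{L_0}$ we get
\[\dist_U(o,w)\geq\dist_U(o,a_n)-L_0-E,\]
whereas $\dist_U(o,y)$ is bounded in terms of $t$. So if $n=n(t)$ is large enough, then $w\notin[o,y]_{s_1}$. Hence $y\in[o,w]_{s_1}\subset[o,a_n]_{s_1+E}$, and $y$ is within $s_2$ of $\gamma_n$.

Thus the points $\gamma_m(t)$, $m\geq n(t)$, lie in finitely many balls of radius $s_2+2E$. A diagonal argument gives a subsequence and points $\gamma(t)$, $t\in\N$, with $\gamma(0)=o$, such that
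\[\dist(\gamma(t),\gamma_m(t))\leq s_2+2E\]
for all large $m$ in the subsequence. Set $\gamma(t)=\gamma(\lfloor t\rfloor)$ for real $t$. Each initial segment of $\gamma$ fellow-travels an $E$--hierarchy path at distance $O(s_2+1)$, so $\gamma$ is a $D$--hierarchy ray with $D$ as claimed. Assertion (2) follows using \eqref{eq:trans}.

For (1), let $y\in[o,a_n]_s$. Then $y\in[o,a_m]_{s+L_0}$ for all $m\geq n$. By Lemma~\ref{lem:linear}, there are integers $t_m$ such that $\dist(y,\gamma_m(t_m))$ is bounded independently of $y$ and $m$. For fixed $y$ the $t_m$ are bounded, so letting $m\to\infty$ along the subsequence bounds $\dist(y,\gamma)$ independently of $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orthant}]
Write $\mathcal U=\{U_1,\dots,U_k\}$. Let $Q$ be the standard $k$--orthant defined by the rays $\gamma_i\subset F_{U_i}$ from Lemma~\ref{lem:ray}. If $k=\nu$, we can take $M=E$, so $D$ depends only on $(\X,\mathfrak S)$.

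Fix $s$. For outer $V$, the function $\dist_V(o,\cdot)$ is bounded on $I_s(\mathbf a)\cup Q$, independently of $V$. On $I_s(\mathbf a)$ this is Lemma~\ref{lem:domains}(3) and \eqref{eq:beyond}. On $Q$ it holds because $\pi_V(Q)$ has diameter at most $E$ and $\dist_V(o,q(0))\leq E\dist(o,q(0))+E$.

Given $x\in I_s(\mathbf a)$, use Lemma~\ref{lem:ray}(1) to choose $t_i$ with $\gamma_i(t_i)$ boundedly close to $x^{U_i}$. Then $\dist_V(x,q(t))$ is bounded independently of $x$ and $V$, both for $V\nest U_i$ and for outer $V$. Uniqueness gives (1).

The inequalities required for (2) hold in outer domains by the same bound. In domains nested in $U_i$, they hold by Lemma~\ref{lem:ray}(2) and because $\gamma_i$ is a hierarchy ray starting at $o^{U_i}$.
\end{proof}

\section{The quasiflats theorem}\label{sec:proof}

We now know that $\F$ lies near at most $N$ orthants of various dimensions. To finish, we need the well-known coarse form of invariance of domain; variants are used in \cite{EF97,BHS21}.

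\begin{lem}[Coarse invariance of domain]\label{lem:domain}
For each $K'$ there is $C$ such that, if $g\colon B(u,R)\to\R^\nu$ is a $(K',K')$--quasi-isometric embedding of a ball in $\R^\nu$, then each point of $B(g(u),R/C-C)$ is within $C$ of a point in the image of $g$.
\end{lem}

\begin{proof}
We may assume that $u=0$ and that $R$ is large. After affine interpolation on a triangulation of mesh at most $1$, which changes $g$ by a bounded amount, $g$ is continuous. The maps $v\mapsto g(v)-g(-sv)$, for $|v|=R$ and $0\leq s\leq1$, form a homotopy in $\R^\nu-\{0\}$ from $g-g(0)$ to an odd map. Odd maps have odd degree by Borsuk's theorem \cite[Proposition 2B.6]{Hat02}. So the image of $g$ contains every ball about $g(0)$ that misses $g(\partial B(0,R))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:cover} and~\ref{prop:orthant}, $\F$ lies in a bounded neighborhood of the union of at most $N$ orthants, each arising from an increasing sequence. Discard orthants until the family is minimal with this property. Fix $r$ such that each point of $\F$ is within $r$ of a point of one of the remaining orthants.

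Let $Q=q([0,\infty)^k)$ be one of them, and let $Q'$ be the union of the others (with $\dist(\cdot,\emptyset)=\infty$). It suffices to show that $k=\nu$ and that $Q$ lies in a bounded neighborhood of $\F$.

Let $\Omega$ be the set of $u\in\R^\nu$ such that $f(u)$ is within $r$ of a point of $Q$, and let $q(g(u))$ be such a point. This defines a quasi-isometric embedding $g\colon\Omega\to[0,\infty)^k\subset\R^\nu$. Let $C$ be the corresponding constant from Lemma~\ref{lem:domain}. If $\dist(f(u),Q')>r+KR+K$, then $B(u,R)\subset\Omega$, and hence
\begin{equation}\label{eq:onto}
B(g(u),R/C-C)\subset\neb_C(g(\Omega)),
\end{equation}
where $\neb_C$ denotes the union of the closed $C$--balls about the points of a set. Define the \emph{depth} of $t\in[0,\infty)^\nu$ to be $\min_it_i$.

\textbf{The quasiflat enters $Q$ deeply:} By minimality, $\F$ has points arbitrarily far from $Q'$. So \eqref{eq:onto} holds, for suitable $u$, with $R$ arbitrarily large. Since $g(\Omega)\subset[0,\infty)^k$, this forces $k=\nu$, and shows that $g(\Omega)$ has points of arbitrarily large depth.

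\textbf{Deep points of $Q$ are far from $Q'$:} We claim that $\dist(q(t),Q')\to\infty$ as the depth of $t$ tends to infinity. Otherwise, there are points $t^{(j)}$ with depth tending to infinity such that the $q(t^{(j)})$ stay boundedly close to a single orthant $Q''\subset Q'$. Let $\mathbf a''$ be the sequence defining $Q''$. By Proposition~\ref{prop:orthant}(2), there is $s$ such that all the $q(t^{(j)})$ lie in $I_s(\mathbf a'')$, and such that each point of $Q$ lies in $[o,q(t^{(j)})]_s$ for large $j$. So $Q\subset I_{2s}(\mathbf a'')$ by \eqref{eq:trans}. By Proposition~\ref{prop:orthant}(1), $Q$ lies in a bounded neighborhood of $Q''$, contradicting minimality.

\textbf{Conclusion:} Fix $R$ with $R/C-C\geq C+1$. By the claim, there is $T\geq C$ such that \eqref{eq:onto} holds whenever $u\in\Omega$ and $g(u)$ has depth at least $T-C$. The set
\[G=[T,\infty)^\nu\cap\neb_C(g(\Omega))\]
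is nonempty by the first step. By \eqref{eq:onto}, any point of $[T,\infty)^\nu$ within distance $1$ of a point of $G$ belongs to $G$. Hence $G=[T,\infty)^\nu$. So $g(\Omega)$ is coarsely dense in $[0,\infty)^\nu$, and $Q$ lies in a bounded neighborhood of $\F$.
\end{proof}

\end{document}
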